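# On the extreme singular values of Gaussian block-Hankel large random matrices: exact threshold and critical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf W_N$ be the $ML\times N$ matrix obtained by stacking $M$ independent $L\times N$ complex Gaussian Hankel matrices, where $M\to\infty$ and $ML/N\to c\in(0,\infty)$. We determine the limits of the largest and smallest nontrivial eigenvalues of $\mathbf W_N\mathbf W_N^*$ for every value $\kappa\in[0,\infty]$ of $\lim(\log N)/M$. They are given by a variational problem associated with the sine kernel. In particular, the eigenvalues are almost surely confined to a neighbourhood of the Marcenko-Pastur support if and only if $L=o(N/\log N)$. For small $\kappa$, the two limits are $(1\pm\sqrt c)^2(1\pm\sqrt c\,\kappa+o(\kappa))$.

## 1 Introduction

### 1.1 The addressed problem and the results

Let $w_{k,n}$, $1\le k\le M$, $1\le n\le N+L-1$, be independent circular complex Gaussian variables of variance $1/N$. Let $\mathbf W_N$ be the $ML\times N$ matrix whose $k$-th block-line is the $L\times N$ Hankel matrix $(w_{k,i+j-1})_{i,j}$. The integers $M$ and $L$ depend on $N$, and we always assume that
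$$M\to\infty,\qquad c_N=ML/N\to c\in(0,\infty).\tag{1.1}$$
We denote by $\lambda_N^+$ the largest eigenvalue of $\mathbf W_N\mathbf W_N^*$ and by $\lambda_N^-$ the $\min(ML,N)$-th largest. The remaining eigenvalues vanish. We put $x_\pm=(1\pm\sqrt c)^2$. The *location property* is the statement that, for each $\delta>0$, almost surely $x_--\delta\le\lambda_N^-\le\lambda_N^+\le x_++\delta$ for $N$ large enough.

Loubaton [11] proved the location property when $L=O(N^\alpha)$ with $\alpha<2/3$, and conjectured that $2/3$ is optimal. We prove that:

- the location property holds if and only if $(\log N)/M\to0$;
- if $(\log N)/M\to\kappa\in[0,\infty]$, then $\lambda_N^+$ and $\lambda_N^-$ have deterministic limits, which we identify.

### 1.2 Motivation

Matrix $\mathbf W_N\mathbf W_N^*$ is the empirical space-time covariance matrix of a white noise observed on $M$ sensors with $L$ lags. Subspace methods attribute to a signal any eigenvalue beyond $x_+$. It is thus useful to know when the noise alone produces such eigenvalues, and how far they go.

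The mechanism is the following. Around each of roughly $L$ frequencies, $\mathbf W_N$ resembles a Gaussian matrix whose size is of order $M$. Such a matrix has an outlier with a probability that is exponentially small in $M$. Outliers should therefore appear when $\log L$ is comparable to $M$.

### 1.3 On the literature

The Marcenko-Pastur limit was obtained in [11], and correlated sequences were studied in [12]. The best results on the location property follow from general matrix concentration inequalities, since the covariance matrix of the entries of $\mathbf W_N$ has norm $L/N\sim c/M$.

The inequalities of Bandeira, Boedihardjo and van Handel [2] give the location property when $M\gg(\log N)^3$. This already disproves the conjecture of [11]. The recent norm bound of Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [3] gives $\lambda_N^+\to x_+$ when $M\gg\log N$, so this part of our theorem is not new. To our knowledge, the following are new: the behaviour of $\lambda_N^-$ down to this threshold, the necessity of the threshold, and the limits for $0<\kappa<\infty$. In the last regime, the error terms of [2, 3] do not vanish.

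For $M=1$, Sen and Virág [14] and Onatski [13] expressed the first order of the diverging norm of a random Toeplitz matrix through the sine kernel. They also reduce the problem to many small frequency bands.

Section 4 adapts the tilting method of Guionnet and Husson [8], in the form based on eigenvector profiles developed by Ducatez, Guionnet and Husson [5] and by Guionnet, Husson and Reker [9, 10]. The inf-max form of the rate function and the use of a continuous family of tilts come from this line of work. The structure matrices in [9, 10] have fixed size, whereas $L\to\infty$ here. Lemma 3.2 is a version of the IMS localization formula [4].

### 1.4 Overview of the paper

We first define the rate function. Let $\gamma(s)=s-\log(1+s)$ for $s>-1$, and $\gamma(s)=+\infty$ otherwise. Let $\mathbf a_\theta\in L^2[0,1]$ be the function $s\mapsto e^{2\mathrm i\pi\theta s}$.

A *profile* is either a nonnegative function $f\in L^1(\mathbb R)$ or a nonnegative trace class operator $\xi$ on $L^2[0,1]$. The symbol $\tau$ stands for the integral of a function and for the trace of an operator. The two kinds of profiles are exchanged by the maps
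$$\mathcal Tf=\int f(\theta)\,\mathbf a_\theta\mathbf a_\theta^*\,d\theta,\qquad(\mathcal T\xi)(\theta)=\langle\mathbf a_\theta,\xi\mathbf a_\theta\rangle,$$
which preserve $\tau$.

For $y>0$ and $x>0$ outside $[(1-\sqrt y)^2,(1+\sqrt y)^2]$, define $b=b(y,x)$ by
$$x=(1+b)(1+y/b),\qquad 0<|b|<\sqrt y,$$
and put
$$E(\psi)=\tau\gamma(\psi)-\frac1y\,\tau\gamma(-b\,\mathcal T\psi),\qquad J(y,x)=\inf_{\psi:\,E(\psi)<0}\ \max_{0\le t\le1}E(t\psi).\tag{1.2}$$
We write $J^{\rm f}$ when the infimum is over functions and $J^{\rm o}$ when it is over operators. For a function $f$ with $b\mathcal Tf<1$, one has $\tau\gamma(-b\mathcal Tf)=-b\int f-\log\det(1-bf\,\mathrm{Sin})$, where $\mathrm{Sin}$ is the sine kernel. Finally, for $x>0$, set
$$I(x)=\begin{cases}c^{-1}J^{\rm f}(1/c,x/c)&\text{if }x>x_+,\text{ or if }c>1\text{ and }x<x_-,\\ J^{\rm o}(c,x)&\text{if }c<1\text{ and }x<x_-,\\0&\text{if }x_-\le x\le x_+,\end{cases}$$
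and
$$x_+(\kappa)=\sup\{x>0:I(x)\le\kappa\},\qquad x_-(\kappa)=\inf\{x>0:I(x)\le\kappa\}.$$

**Theorem 1.1.** *Assume (1.1).*

*(i) If $(\log N)/M\to\kappa\in[0,\infty]$, then $\lambda_N^\pm\to x_\pm(\kappa)$ in probability.*

*(ii) We have $x_\pm(0)=x_\pm$, $x_+(\infty)=\infty$ and $x_-(\infty)=0$. If $0<\kappa<\infty$, then $x_+<x_+(\kappa)<\infty$ and, when $c\ne1$, $0<x_-(\kappa)<x_-$. Moreover,*
$$x_\pm(\kappa)=(1\pm\sqrt c)^2\big(1\pm\sqrt c\,\kappa+o(\kappa)\big)\qquad(\kappa\to0).$$

*(iii) The location property holds if and only if $(\log N)/M\to0$, that is, $L=o(N/\log N)$.*

Convergence in probability cannot in general be strengthened in (i); see Remark 5.2.

Section 2 studies $J$. Section 3 provides tools to compare $\mathbf W_N$ with about $L$ matrices of the same type that have a fixed number $\ell$ of lags. Section 4 shows that the large deviations of these matrices are governed by $J$ when $\ell$ is large. Section 5 proves Theorem 1.1. The behaviour of $J$ near the edges is computed in the Appendix.

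### 1.5 General notations and definitions

The Euclidean norm is $|\cdot|$, the operator or supremum norm is $\|\cdot\|$, and the trace or $L^1$ norm is $\|\cdot\|_1$. Finite sequences are extended by zero to $\mathbb Z$, and $(\nabla u)_j=u_j-u_{j-1}$. The Marcenko-Pastur law with mean 1 and ratio $y$ is $\mu_y$. Constants $C$ may change from line to line.

We use Gaussian concentration for Lipschitz functions and for quadratic forms. We also use Szegő's theorem [7]: the normalized trace of a product of Toeplitz matrices with bounded symbols converges to the mean of the product of the symbols. From [11, Theorem 1.1 and Remark 6.1] we use the following.

**Fact A.** *Under (1.1), the eigenvalue distribution of $\mathbf W_N\mathbf W_N^*$ converges almost surely to $\mu_c$. For uniformly bounded deterministic matrices $B_N$ and $\operatorname{Im}z>0$,*
$$\frac1{ML}\,\mathbb E\operatorname{Tr}\big[B_N(\mathbf W_N\mathbf W_N^*-z)^{-1}\big]-\frac{\operatorname{Tr}B_N}{ML}\int\frac{d\mu_c(\lambda)}{\lambda-z}\to0 .$$
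*If $L$ is fixed, the location property holds.*

## 2 Preliminaries

Three cases are treated simultaneously throughout the paper.

| case | profiles | range of $y$ and $x$ | sign $\varepsilon$ |
|---|---|---|---|
| 1 | functions | $y>0$, $x>(1+\sqrt y)^2$ | $+1$ |
| 2 | functions | $y<1$, $0<x<(1-\sqrt y)^2$ | $-1$ |
| 3 | operators | $y<1$, $0<x<(1-\sqrt y)^2$ | $-1$ |

The relevant edge is $x_0=(1+\varepsilon\sqrt y)^2$. We write $x\prec x'$ if $\varepsilon(x'-x)>0$. Points called $x,x',\dots$ always lie in the above range. The sign of $b$ is $\varepsilon$. As $x$ moves away from $x_0$, $|b|$ decreases from $\sqrt y$ to $0$ in case 1, and from $\sqrt y$ to $y$ in cases 2 and 3.

The next lemma is the Berezin-Lieb inequality.

**Lemma 2.1.** *If $\Gamma$ is convex and Lipschitz with $\Gamma(0)=0$, then $\tau\Gamma(\mathcal T\psi)\le\tau\Gamma(\psi)$. If $\psi\le\eta$ and $\Gamma\in C^2[0,\eta]$ vanishes at $0$, then $\tau\Gamma(\psi)-\tau\Gamma(\mathcal T\psi)$ lies between $\frac12\min\Gamma''$ and $\frac12\max\Gamma''$ times $\tau\psi^2-\tau(\mathcal T\psi)^2$.*

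**Proof.** Let $(v_k)$ be an orthonormal eigenbasis of whichever of $\psi$ and $\mathcal T\psi$ is an operator. The weights $|\langle\mathbf a_\theta,v_k\rangle|^2$ have sum 1 in $k$ and integral 1 in $\theta$, so Jensen's inequality gives the first claim. For the second, apply the first to $\Gamma(s)-\frac12s^2\min\Gamma''$ and to $\frac12s^2\max\Gamma''-\Gamma(s)$. ∎

We also note that, for $\psi\neq0$, there is $t_1>0$ such that
$$bt_1\mathcal T\psi<1\quad\text{and}\quad t_1\tau\psi-\tfrac1y\tau\gamma(-bt_1\mathcal T\psi)<0.\tag{2.1}$$
In case 1, the second term diverges as $t_1\uparrow\|b\mathcal T\psi\|^{-1}$. In cases 2 and 3, the expression is equivalent to $t_1(1-|b|/y)\tau\psi$ as $t_1\to\infty$. The same argument applies when the function $\psi$ is replaced by a finite measure.

Since $\gamma(s)\le s$ for $s\ge0$, (2.1) gives $E(t_1\psi)<0$. The divergence in case 1 also shows that the infimum in (1.2) may be restricted to profiles with $E(\psi)>-\infty$.

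**Proposition 2.2.** *(a) $0<J<\infty$, and $J(y,x)\to\infty$ as $x\to\infty$ in case 1 and as $x\to0$ in cases 2 and 3.*

*(b) If $x\prec x'$, then $J(y,x')>J(y,x)$, and $J(y',x')\ge J(y,x)$ for all $y'$ close enough to $y$.*

*(c) $J(y,x)\sim|x-x_0|/(\sqrt y\,x_0)$ as $x\to x_0$.*

**Proof.** (a) Finiteness follows from (2.1). Let $\xi=\mathcal T\psi$ in cases 1 and 2, and $\xi=\psi$ in case 3. By Lemma 2.1,
$$E(\psi)\ge\operatorname{Tr}j(\xi),\qquad j(s)=\gamma(s)-\gamma(-bs)/y .$$
The function $j$ increases from $0$ on $[0,s_0]$ and then decreases, where $s_0=(y-b^2)/(b(y+b))>0$. Thus $E(\psi)<0$ forces $\|\xi\|>s_0$. Taking $t=s_0/\|\xi\|$ gives $J\ge\max j>0$.

As $x\to\infty$, $j$ tends pointwise to $\gamma$. As $x\to0$, it tends to $y^{-1}\log(1+ys)-\log(1+s)$. Both limits are unbounded above.

(b) Let $b'=b(y',x')$, and let $E'$ be the corresponding functional. For $y'$ near $y$, we have $|b'|<|b|$ and $|b'|/y'\le|b|/y$. By convexity, $\gamma(-b's)\le(b'/b)\gamma(-bs)$. Hence $E'\ge E$ and $J(y',x')\ge J(y,x)$.

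If $y'=y$, put $k=b/b'>1$. The inequality $\gamma(ks)\ge k\gamma(s)$ gives $E'(k\psi)\ge kE(\psi)$. Hence $J(y,x')\ge kJ(y,x)$.

(c) is proved in the Appendix. ∎

## 3 Localization in frequency and reduction of the number of lags

From now on, $(w_k)_{k\in\mathbb Z}$ are independent standard complex Gaussian vectors of $\mathbb C^M$. They are columns in cases 1 and 2, and rows in case 3. For integer intervals $A$ and $B$, set
$$H=H(A,B)=(d')^{-1/2}\,(w_{i-j})_{i\in A,\,j\in B},$$
where $d'$ and $d$ denote the numbers of rows and columns of this matrix. Thus $Hu$ is the restriction to $A$ of $w*u/\sqrt{d'}$. Translating $A$ or $B$ only relabels the $w_k$.

We call $A$ the *short* interval in cases 1 and 2, and $B$ the short interval in case 3. The other interval is the *long* one. If the short and long lengths are $L$ and $N$, then, up to permutations of rows and columns, $H$ has the law of $c_N^{-1/2}\mathbf W_N$ in cases 1 and 2, and of $\mathbf W_N^*$ in case 3.

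A *model of ratio $y$* is a sequence of such matrices with $M\to\infty$ and $d/d'\to y$. Its *speed* $m$ is $d$ divided by the short length. Thus $m\sim yM$ in cases 1 and 2, and $m=M$ in case 3. We denote by $\Lambda$ the largest eigenvalue of $H^*H$ if $\varepsilon=1$, and the smallest if $\varepsilon=-1$.

Let $H^\omega$ be the matrix built from the modulated sequence $(e^{-2\mathrm i\pi\omega k}w_k)$. It has the same law as $H$, and is obtained from $H$ by left and right multiplication by diagonal unitary matrices.

**Lemma 3.1.** *If the short length is $L$, then $\mathbb E\exp(M\|H\|^2/C)\le Le^{CM}$, where $C$ depends only on upper and lower bounds for $d/d'$.*

**Proof.** By transposition, it suffices to treat case 3, with $B=[0,L)$ and $|A|=N$. Put $n=N+L-1$ and $\hat u(\omega)=\sum_ju_je^{-2\mathrm i\pi\omega j}$. Embedding the convolution in a circular convolution of period $n$ gives
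$$N|Hu|^2\le\sum_{k=0}^{n-1}|g_k\hat u(k/n)|^2,$$
where the $g_k$ are independent standard Gaussian rows.

Let $I_r=[r/L,(r+1)/L)$ for $0\le r<L$, and let $\mathbf G_r$ be the matrix whose rows are the $g_k$ with $k/n\in I_r$. It has $M$ columns and at most $CM$ rows. Write $\hat u(\omega)=\hat u(r/L)+\int_{r/L}^\omega\hat u'$. By Minkowski's inequality, the contribution of $I_r$ is at most
$$\|\mathbf G_r\|^2\Big(|\hat u(r/L)|+\int_{I_r}|\hat u'|\Big)^2.$$
Now $\sum_r|\hat u(r/L)|^2=L|u|^2$ and $\sum_r(\int_{I_r}|\hat u'|)^2\le4\pi^2L|u|^2$. Therefore $\|H\|^2\le CM^{-1}\max_r\|\mathbf G_r\|^2$. The standard bound $\mathbb P(\|\mathbf G_r\|>C\sqrt M+t)\le e^{-t^2}$ concludes the proof. ∎

The next lemma replaces an extreme eigenvector by a slowly varying test vector at a single frequency.

**Lemma 3.2.** *Let $h\ge2$ and $B_1\supset B+[0,h)$. Let $A_1\supset A+[0,h)$ if $\varepsilon=1$, and $A_1-[0,h)\subset A$ if $\varepsilon=-1$. Put $H_1=H(A_1,B_1)$ and $x_1=x|A|/|A_1|$. Assume that $\varepsilon(\Lambda-x)\ge0$ and $\|H_1\|\le R$. Then, for each $\delta>0$, there exist $r\in[0,h)$ and a unit vector $v$ supported in $B_1$ such that*
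$$\varepsilon\big(|H_1^{r/h}v|^2-x_1\big)\ge-\delta,\qquad|\nabla v|\le K_0/h,\qquad K_0^2=C\big(1+(R^2+x_1)/\delta\big).$$

**Proof.** Let $\chi_k$ be proportional to $\min(k+1,h-1-k)$ on $[0,h)$, normalized by $h|\chi|^2=1$. Then $\nabla\chi$ is also supported in $[0,h)$, and $h|\nabla\chi|^2\le C_0/h^2$ for a universal constant $C_0$.

For a sequence $z$, put $z^r=\chi*(e^{-2\mathrm i\pi rk/h}z_k)_k$. Parseval's identity on $\mathbb Z/h\mathbb Z$ gives
$$\sum_r|z^r_i|^2=h\sum_k\chi_k^2|z_{i-k}|^2,\tag{3.1}$$
and likewise with $\nabla\chi$ in place of $\chi$.

Let $u$ be a unit eigenvector associated with $\Lambda$. Then $\sum_r|u^r|^2=1$ and $\sum_r|\nabla u^r|^2\le C_0/h^2$. The convolution of $u^r$ with the sequence $w$ modulated at $r/h$ equals $(w*u)^r$. Summing (3.1) for $z=w*u$ over $i\in A_1$ gives
$$\varepsilon\sum_r|H_1^{r/h}u^r|^2\ge\varepsilon\frac{|A|}{|A_1|}|Hu|^2\ge\varepsilon x_1 .$$
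Consequently,
$$\sum_r\Big[\varepsilon\big(|H_1^{r/h}u^r|^2-x_1|u^r|^2\big)+\delta|u^r|^2-\frac{\delta h^2}{C_0}|\nabla u^r|^2\Big]\ge0 .$$
Some term with $u^r\ne0$ is nonnegative, and $v=u^r/|u^r|$ has both required properties. ∎

For an integer $q\ge1$, define the isometry $U$ by $(Ue)_{qj+s}=q^{-1/2}e_j$, $0\le s<q$. The discrete Poincaré inequality on each block, and the triangle inequality, give
$$|v-UU^*v|\le q|\nabla v|,\qquad|\nabla U^*v|\le q|\nabla v|.\tag{3.2}$$

**Lemma 3.3.** *Let $A=q\tilde A+[0,q)$ and $B=q\tilde B+[0,q)$, and let $\ell$ be the short length of $(\tilde A,\tilde B)$. For each $\omega$, there exist a matrix $\tilde H_\omega$ distributed as $H(\tilde A,\tilde B)$ and a random variable $\zeta_\omega$ such that*
$$\big|\,|H^\omega Ue|-|\tilde H_\omega e|\,\big|\le\zeta_\omega|\nabla e|\quad\text{for all }e\text{ supported in }\tilde B,$$
*and $\mathbb E\exp(M\zeta_\omega^2/C)\le(\ell+1)e^{CM}$. The matrices $\tilde H_{r/q}$, $0\le r<q$, are independent.*

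**Proof.** We describe the construction for $\omega=0$; in general it is applied to the modulated sequence. For $0\le s<q$, put
$$\tilde w_k^s=q^{-1/2}\sum_{j=0}^{q-1}w_{qk+s-j},\qquad z_k^s=q^{-1/2}\sum_{j=1}^sw_{qk+j}.$$
For fixed $s$, each of these is an i.i.d. Gaussian sequence, with variance 1 and $s/q$ respectively. We have $(w*Ue)_{qi+s}=(\tilde w^s*e)_i$ and $\tilde w^s-\tilde w^0=\nabla z^s$.

Let $\tilde H^s$ and $Z^s$ be the matrices built from $\tilde w^s$ and $z^s$, where $\tilde B$ is enlarged by one point for $Z^s$. Then
$$|HUe|^2=\frac1q\sum_s|\tilde H^se|^2,\qquad\tilde H^se=\tilde H^0e+Z^s\nabla e .$$
Take $\tilde H_0=\tilde H^0$ and $\zeta_0^2=q^{-1}\sum_s\|Z^s\|^2$. The moment bound follows from Lemma 3.1 and convexity.

For $\omega=r/q$, the vectors $\tilde w^0_k$ are the discrete Fourier coefficients of disjoint blocks of $w$. This proves the independence. ∎

## 4 Large deviations for a fixed number of lags

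In this section, the short length is a fixed integer $\ell$ and $M\to\infty$. We put
$$Q(u)=\varepsilon(x|u|^2-|Hu|^2)$$
and study the event
$$\mathcal E(x,K)=\{\text{there is }e\text{ with }|e|=1,\ |\nabla e|\le K/\ell,\ Q(e)\le0\}.$$

### 4.1 Discrete profiles

Let $P_\ell$ be the projection of $L^2[0,1]$ on the step functions of mesh $1/\ell$, a space which we identify with $\mathbb C^\ell$. Let $\Theta_\ell=[-\ell/2,\ell/2)$, also viewed as a circle. Put $\mathbf a^\ell_\theta(s)=\mathbf a_\theta(\lfloor\ell s\rfloor/\ell)$ for $\theta\in\Theta_\ell$, and $\mathbf a^\ell_\theta=0$ otherwise. Define $\mathcal T_\ell$ and $E_\ell$ as $\mathcal T$ and $E$, with $\mathbf a_\theta^\ell$ in place of $\mathbf a_\theta$.

A *symbol* is a bounded real function on $\Theta_\ell$ or a Hermitian $\ell\times\ell$ matrix. On symbols, $\mathcal T_\ell$ preserves $\tau$, $\mathcal T_\ell1=1$, and $\tau(1)=\ell$. We extend $\mathcal T$ and $\mathcal T_\ell$ from functions to finite measures.

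Suppose that nonnegative matrices $\psi_\ell$ converge to $\psi$ in trace norm, or that finite measures $\psi_\ell$ on $\Theta_\ell$ converge weakly to $\psi$. Then
$$\|\mathcal T_\ell\psi_\ell-\mathcal T\psi\|_1\to0.\tag{4.1}$$
Indeed, $\mathbf a^\ell_\theta\to\mathbf a_\theta$ locally uniformly in $\theta$. This suffices for measures, and for operators one adds Scheffé's lemma. We also use that $\psi\mapsto\tau\gamma(\psi)$ is Lipschitz for $\|\cdot\|_1$ as long as $\psi$ stays bounded away from $-1$.

To a matrix symbol $p$ we associate $[p]=p\otimes\mathbf I_M$, acting on the short side of $H$. To a function symbol we associate the Toeplitz matrix
$$[p]_{jj'}=\frac1\ell\int p(\theta)e^{2\mathrm i\pi(j-j')\theta/\ell}\,d\theta,$$
acting on the long side. An *input symbol* is one that acts on $\mathbb C^d$; it is of the same kind as the profiles of the current case. By Szegő's theorem, for continuous $\Gamma$, the quantity $m^{-1}\operatorname{Tr}\Gamma([p])$ tends to $\tau\Gamma(p)$ on $\mathbb C^d$, and to $y^{-1}\tau\Gamma(p)$ on $\mathbb C^{d'}$.

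The profile $\psi_u$ of $u\in\mathbb C^d$ is defined by $\langle u,[p]u\rangle=\tau(p\psi_u)$ for all input symbols $p$. In cases 1 and 2, $\psi_u(\theta)=\ell^{-1}|\hat u(\theta/\ell)|^2$. In case 3, $\psi_u$ is the sum of $u^ku^{k*}$ over the $M$ components $u^k\in\mathbb C^\ell$ of $u$.

Write $Hu=X_uw$, where $w$ collects the Gaussian variables that appear in $H$. The covariance of $w*u$ is the Toeplitz matrix of the autocorrelations of $u$, tensored with $\mathbf I_M$ in cases 1 and 2. In all cases this reads
$$X_uX_u^*=\frac\ell{d'}\,[\mathcal T_\ell\psi_u].\tag{4.2}$$

We call an event *overwhelming* if its complement has probability at most $e^{-m^2/C}$ for large $M$.

**Lemma 4.1.** *Let $p$ be an input symbol, let $s\mapsto\varphi(s^2)$ be Lipschitz, and let $\delta>0$. The event*
$$\Big|m^{-1}\operatorname{Tr}\big([p]\varphi(H^*H)\big)-\tau(p)\int\varphi\,d\mu_y\Big|\le\delta$$
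*is overwhelming.*

**Proof.** The map $H\mapsto\varphi(H^*H)$ is Lipschitz for the Hilbert-Schmidt norm, and $\|H\|_{HS}^2\le\ell|w|^2/d'$. The trace is thus an $O(1)$-Lipschitz function of $w$, and it suffices to find the limit of its mean.

In case 3, this limit is given by Fact A. In cases 1 and 2, invariance under modulation makes $\mathbb E\varphi(H^*H)$ diagonal. Since $[p]$ has constant diagonal, Fact A again applies. Unbounded $\varphi$ are allowed because $\mathbb E\operatorname{Tr}H^*H=d$. ∎

### 4.2 A family of tilted measures

We need the classical formulas
$$g:=\int\frac{d\mu_y(\lambda)}{|x-\lambda|}=\frac{|b|}{y(1+b)},\qquad V:=\int\log|x-\lambda|\,d\mu_y(\lambda)=-\log g+\frac{\gamma(b)}y .$$
The first is the Marcenko-Pastur equation. The second follows by integration from $x=\varepsilon\infty$.

Fix an input symbol $p\ge0$ with $\|p\|<1$. Fix also $\phi\ge0$ with $b\mathcal T_\ell\phi<1$, which is a matrix in case 3 and a finite measure on $\Theta_\ell$ otherwise. Put
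$$\Phi_\ell(p,\phi)=\tau(p\phi)-\tau\gamma(-p)-\tfrac1y\tau\gamma(-b\mathcal T_\ell\phi),$$
and define $\Phi$ likewise with $\mathcal T$. Note that
$$\Phi_\ell\big(\phi(1+\phi)^{-1},\phi\big)=E_\ell(\phi)\tag{4.3}$$
when $\phi$ is a symbol, and that the same identity relates $\Phi$ and $E$.

Say that $\psi$ and $\psi'$ are *$\delta$-close* if $\|\mathcal T_\ell(\psi-\psi')\|\le\delta$ and $|\tau(p(\psi-\psi'))|\le\delta$. Let $G$ be the set of $u\in\mathbb C^d$ such that $\psi_u/(mg)$ is $\delta$-close to $1+\phi$. Membership in $G$ depends on a fixed finite family of quadratic forms $\langle u,[p']u\rangle$.

Below, $\delta$ is small and $M$ is large. The constant in $O(\delta)$ may depend on $\ell,y,x,p,\phi$, but not on $\delta$. By (4.2), for $u\in G$,
$$1-\varepsilon X_uX_u^*=(1+b)^{-1}[1-b\mathcal T_\ell\phi]+O(\delta)\tag{4.4}$$
in operator norm. This matrix is therefore positive definite. With $\rho=g(1-[p])^{-1}$, define
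$$D(u,w)=\frac{e^{-\langle u,\rho^{-1}u\rangle}}{\det(\pi\rho)}\,\det(1-\varepsilon X_uX_u^*)\,e^{\varepsilon|Hu|^2},\qquad Z=\int_GD(u,w)\,du .$$
Integrating first in $w$ shows that $\mathbb EZ\le1$.

On $G$, the following identities hold up to errors $O(\delta)m$:
$$\langle u,\rho^{-1}u\rangle=m\,\tau\big((1-p)(1+\phi)\big),\qquad\log\det\rho=d\log g-m\,\tau\log(1-p),$$
$$\varepsilon x|u|^2=m\Big(1+\frac by\Big)\tau(1+\phi),\qquad\log\det(1-\varepsilon X_uX_u^*)=\frac my\Big(\tau\log(1-b\mathcal T_\ell\phi)-\ell\log(1+b)\Big).$$
Substituting them in $D$ and using $d=m\ell$, we obtain
$$Z=e^{m(\Phi_\ell(p,\phi)+O(\delta))}\;\frac{e^{dV}}{\pi^d}\int_Ge^{-Q(u)}\,du.\tag{4.5}$$

**Lemma 4.2.** *(a) On an overwhelming event, the following holds. If there is a vector $v$ with $Q(v)\le0$ and with $\psi_v/(mg)$ $\delta/2$-close to $\phi$, then $Z\ge e^{m(\Phi_\ell(p,\phi)-O(\delta))}$.*

*(b) If $\varepsilon(\Lambda-x)\le\delta$, then $Z\le e^{C_\delta m}$. On an overwhelming event, this improves to $Z\le e^{m(\Phi_\ell(p,\phi)+O(\delta))}$.*

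**Proof.** (a) Let $\Sigma=\varphi(H^*H)$, where $1/\varphi(\lambda)=\max(\varepsilon(x-\lambda),|x-x_0|)$. Then $\Sigma$ is bounded and $Q(u)\le\langle u,\Sigma^{-1}u\rangle$. By Lemma 4.1, on an overwhelming event we have $\log\det\Sigma\ge-dV-\delta m$, and $m^{-1}\operatorname{Tr}([p']\Sigma)$ is as close as we wish to $g\tau(p')$ for each symbol $p'$ involved in $G$.

Fix such a matrix $H$, and let $u$ be complex Gaussian with covariance $\Sigma$. The variable $\langle u\pm v,[p'](u\pm v)\rangle$ has mean $\operatorname{Tr}([p']\Sigma)+\tau(p'\psi_v)$. Its variance is $O(m)$, because $|v|^2=O(m)$. Hence the set $G'=\{u:u+v\in G,\ u-v\in G\}$ has probability at least $1/2$.

Since $Q(u+v)+Q(u-v)=2Q(u)+2Q(v)\le2Q(u)$, convexity gives
$$\int_Ge^{-Q}\ge\int_{G'}\frac{e^{-Q(u+v)}+e^{-Q(u-v)}}2\,du\ge\int_{G'}e^{-\langle u,\Sigma^{-1}u\rangle}du\ge\tfrac12\pi^d\det\Sigma .$$
We conclude by (4.5).

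(b) The Hermitian form $Q$ satisfies $Q\ge-\delta$, and $|u|^2=O(m)$ on $G$. Therefore
$$\int_Ge^{-Q}\le e^{O(\delta)m}\,\pi^d/\det(Q+2\delta).$$
The determinant is at least $\delta^d$. On an overwhelming event, it is at least $e^{dV-\delta m}$, by Lemma 4.1 applied to $\log\max(\varepsilon(x-\lambda)+2\delta,\delta)$. ∎

### 4.3 Upper bound

**Proposition 4.3.** *Let $K,\eta>0$. If $\ell$ is a large enough power of $2$, every model of ratio $y$ and short length $\ell$ satisfies $\mathbb P(\mathcal E(x,K))\le e^{-m(J(y,x)-\eta)}$ for large $M$.*

**Proof.** **First step.** Let $\Psi_\ell$ be the closure of the set of profiles $\psi_e$ with $|e|=1$ and $|\nabla e|\le K/\ell$, over all dimensions. It is a compact set of matrices, or of probability measures on the circle $\Theta_\ell$.

Let $\psi\in\Psi_\ell$. Choose $t\ge0$ and $p$ such that $(p,t\psi)$ is as in Section 4.2, with $p$ continuous in cases 1 and 2. For $\psi'$ in a neighbourhood of $\psi$, the profile $t\psi'$ is $\delta/2$-close to $t\psi$. Apply Lemma 4.2(a) with $v=\sqrt{tmg}\,e$, together with $\mathbb EZ\le1$. The probability that $\mathcal E(x,K)$ is realized by a vector with profile in this neighbourhood is then at most
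$$e^{-m(\Phi_\ell(p,t\psi)-O(\delta))}+e^{-m^2/C}.$$
By compactness, it suffices to show that, for large $\ell$, each $\psi\in\Psi_\ell$ admits such $t$ and $p$ with $\Phi_\ell(p,t\psi)>J-\eta/2$.

**Second step.** Suppose that $\psi_\ell\in\Psi_\ell$ are counterexamples along a sequence $\ell\to\infty$.

In case 3, (3.2) gives $\operatorname{Tr}(\psi_\ell(1-P_j))\le K^2/j^2$ whenever $j$ divides $\ell$. A subsequence thus converges in trace norm to an operator $\psi$ of trace 1. By (2.1) and (1.2), there is $t$ with $E(t\psi)\ge J$. Put $p=t\psi(1+t\psi)^{-1}$. By (4.1) and (4.3),
$$\Phi_\ell(P_\ell pP_\ell,t\psi_\ell)\to E(t\psi)\ge J,$$
which is a contradiction.

In cases 1 and 2, we have $|\nabla e|^2=\int4\sin^2(\pi\theta/\ell)\psi_e(\theta)d\theta$, so that $\int\theta^2d\psi_\ell\le K^2/16$. A subsequence thus converges weakly to a probability measure $\psi$. Choose $t_1$ as in (2.1).

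Let $f=\varrho*(1_{[-R,R]}\psi)$, where $\varrho$ is an even, smooth, compactly supported probability density. When $R$ is large and the support of $\varrho$ is small, $\mathcal Tf$ is arbitrarily close to $\mathcal T\psi$ in trace norm. Then $E(t_1f)<0$, so $E(tf)\ge J$ for some $t\le t_1$.

Put $p_0=tf/(1+tf)$ and $p=\varrho*p_0$. We have $\tau(p\psi)\ge\tau(p_0f)$, and $\tau\gamma(-p)\le\tau\gamma(-p_0)$ by Jensen's inequality. Hence, if the approximation is good enough,
$$\Phi(p,t\psi)\ge\Phi(p_0,tf)-\eta/4=E(tf)-\eta/4\ge J-\eta/4 .$$
Since $p$ is continuous with compact support, $\Phi_\ell(p,t\psi_\ell)\to\Phi(p,t\psi)$. This is again a contradiction. ∎

### 4.4 Lower bound

**Lemma 4.4.** *Let $\phi\ge0$ be an input symbol with $-\infty<E_\ell(\phi)<0$. For each $\delta>0$,*
$$\liminf\frac1m\log\mathbb P(|\Lambda-x|\le\delta)\ge-\max_{0\le t\le1}E_\ell(t\phi).$$

**Proof.** The left-hand side is nondecreasing in $\delta$. It thus suffices to prove the bound for small $\delta$, up to an error $O(\delta)$.

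For $t\in[0,1]$, let $\rho_t,G_t,Z_t$ be the objects of Section 4.2 for the pair $(t\phi(1+t\phi)^{-1},t\phi)$. By (4.3), the corresponding value of $\Phi_\ell$ is $E_\ell(t\phi)$. All the estimates of Section 4.2 are uniform in $t$, the Szegő limits being uniform by equicontinuity.

Let $z$ be a standard Gaussian vector of $\mathbb C^d$, independent of $w$. Put $u_t=\rho_t^{1/2}z$ and, when $u_t\in G_t$,
$$w_t=(1-\varepsilon X_{u_t}^*X_{u_t})^{-1/2}w .$$
Let $\Lambda_t$ be the extreme eigenvalue built from $w_t$. Given $u_t$, the vector $w_t$ has density $\det(1-\varepsilon X_{u_t}X_{u_t}^*)e^{\varepsilon|Hu_t|^2}$ with respect to the law of $w$. Hence, for each Borel set $S$,
$$\mathbb P(u_t\in G_t,\ \Lambda_t\in S)=\mathbb E\big(Z_t1_{\Lambda\in S}\big).\tag{4.6}$$

Let $\Omega$ be the event that $u_t\in G_t$ for all $t$, and that $|z|^2$ and $|w|^2$ are at most twice their means. By Szegő's theorem, $m^{-1}\mathbb E\langle u_t,[p']u_t\rangle\to g\tau(p'(1+t\phi))$. When $|z|^2\le2d$, the forms $m^{-1}\langle u_t,[p']u_t\rangle$ are $O(1)$-Lipschitz in $t$. Concentration at finitely many values of $t$ thus gives $\mathbb P(\Omega^c)\le e^{-m/C}$. By (4.4), $t\mapsto\Lambda_t$ is Lipschitz on $\Omega$, with constant at most $m^C$.

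At $t=0$, apply Lemma 4.2(a) with $v=0$ and any $\delta'\le\delta$. Since $Z_0$ is nondecreasing in $\delta$, we get $Z_0\ge e^{-O(\delta')m}$ on an overwhelming event. Moreover, $\mathbb P(\Lambda\prec x)\to1$ by Fact A. As $\delta'$ is arbitrary, (4.6) gives
$$\mathbb P(u_0\in G_0,\ \Lambda_0\prec x)\ge e^{-o(m)}.$$
At $t=1$, Lemma 4.2(b), (4.6) and $E_\ell(\phi)<0$ give
$$\mathbb P\big(u_1\in G_1,\ \varepsilon(\Lambda_1-x)\le0\big)\le e^{-m/C}.$$

Therefore, with probability at least $e^{-o(m)}$, the event $\Omega$ occurs and the path $\Lambda_t$ crosses $x$. Some deterministic point $t$ of a grid of polynomial size must then satisfy
$$e^{-o(m)}\le\mathbb P(u_t\in G_t,\ |\Lambda_t-x|\le\delta)\le e^{m(E_\ell(t\phi)+O(\delta))}\,\mathbb P(|\Lambda-x|\le\delta)+e^{C_\delta m-m^2/C}.$$
The second inequality follows from (4.6) and Lemma 4.2(b). ∎

**Proposition 4.5.** *Let $x'\prec x$ and $\eta>0$. There exists $K$ such that, for all large $\ell$, every model of ratio $y$ and short length $\ell$ satisfies $\mathbb P(\mathcal E(x',K))\ge e^{-m(J(y,x)+\eta)}$ for large $M$.*

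**Proof.** Choose a profile $\psi$ with $-\infty<E(\psi)<0$ and $\max_{t\le1}E(t\psi)<J+\eta/4$. Let $H=H(A,B)$ be the model, and let $h=\lfloor\delta\ell\rfloor$.

Choose intervals $A_0,B_0$ with $|A_0|=|A|-\varepsilon(h-1)$ and $|B_0|=|B|-h+1$, placed so that Lemma 3.2 applies to $H(A_0,B_0)$ with $H$ in the role of $H_1$. The short length $\ell'$, ratio $y'$ and speed $m'$ of $H(A_0,B_0)$ differ from $\ell,y,m$ by factors $1+O(\delta)$, uniformly in $\ell$.

Put $\phi=\min(\psi,\ell')1_{\Theta_{\ell'}}$ in cases 1 and 2, and $\phi=P_{\ell'}\psi P_{\ell'}$ in case 3. By (4.1), for small $\delta$ and large $\ell$, the function $t\mapsto E_{\ell'}(t\phi)$ with parameters $(y',x)$ is uniformly close to $E(t\psi)$ on $[0,1]$. By Lemma 4.4, the extreme eigenvalue of $H(A_0,B_0)$ is within $\delta$ of $x$ with probability at least $e^{-m(J+\eta/2)}$.

By Lemma 3.1, there is $R$, independent of $\ell$, such that $\mathbb P(\|H\|>R)\le e^{-m(J+\eta)}$ for large $M$. If the eigenvalue is within $\delta$ of $x$ and $\|H\|\le R$, and if $\delta$ is small, Lemma 3.2 shows that $\mathcal E(x',K)$ holds for one of the $h$ matrices $H^{r/h}$, with $K=2K_0/\delta$. These $h$ events have the same probability, and $h$ does not depend on $M$. ∎

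## 5 Location of the extreme eigenvalues of $\mathbf W_N\mathbf W_N^*$

**Proposition 5.1.** *Consider a model of ratio $y$ whose short length $L$ tends to infinity, with $(\log L)/m\to\kappa'\in[0,\infty]$.*

*(a) If $J(y,x)>\kappa'$ and $x\prec x'$, then $\mathbb P(\varepsilon(\Lambda-x')\ge0)\to0$.*

*(b) If $J(y,x)<\kappa'$ and $x'\prec x$, then $\mathbb P(\varepsilon(\Lambda-x')\ge0)\to1$.*

**Proof.** In both parts, we fix $\bar x$ strictly between $x$ and $x'$.

(a) We choose a small $\delta$, then a large power of two $\ell$, and finally let $M\to\infty$. Put $h=\lfloor\delta L\rfloor$.

Since $L\to\infty$, we can choose $A_1,B_1$ as in Lemma 3.2, with $|A_1|\sim|A|+\varepsilon h$ and $|B_1|\sim|B|+h$, such that both lengths are multiples of an integer $q$ and the short one equals $q\ell$. The matrix $H_1$ and its reductions $\tilde H_\omega$ from Lemma 3.3 have the same ratio $y'=y(1+O(\delta))$ and the same speed $m'=m(1+O(\delta))$. The ratio $y'$ does not depend on $\ell$. For small $\delta$, Proposition 2.2(b) gives $J(y',\bar x)\ge J(y,x)$.

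As $\log L=O(M)$, Lemmas 3.1 and 3.3 provide $R$, independent of $\ell$, such that with probability tending to 1,
$$\|H_1\|\le R,\qquad\max_{0\le r<h}\zeta_{r/h}\le R .$$
Suppose that these bounds hold and that $\varepsilon(\Lambda-x')\ge0$. Lemma 3.2 gives $r$ and a unit vector $v$ with
$$\varepsilon\big(|H_1^{r/h}v|^2-x'\big)\ge-O(\delta),\qquad q|\nabla v|\le K/(2\ell),$$
where $K=6K_0/\delta$ is independent of $\ell$.

Put $e=U^*v/|U^*v|$. For large $\ell$, (3.2) gives $|\nabla e|\le K/\ell$ and $|v-Ue|\le K/\ell$. By Lemma 3.3,
$$\big|\,|H_1^{r/h}v|-|\tilde H_{r/h}e|\,\big|\le2RK/\ell .$$
Hence, for large $\ell$, the event $\mathcal E(\bar x,K)$ holds for $\tilde H_{r/h}$. Proposition 4.3 and a union bound over $r$ give
$$\mathbb P(\varepsilon(\Lambda-x')\ge0)\le o(1)+L\,e^{-m'(J(y,x)-\eta)} .$$
This tends to zero if $\eta$ and $\delta$ are small enough.

(b) Choose $\eta>0$ and a finite $k$ with $J(y,x)+\eta<k<\kappa'$. Let $K$ be given by Proposition 4.5 for $\bar x\prec x$, and let $\ell$ be large.

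Choose $B_1\subset B$. Choose $A_1\subset A$ if $\varepsilon=1$, and $A_1\supset A$ if $\varepsilon=-1$. We require that $|A_1|\sim|A|$ and $|B_1|\sim|B|$, that both lengths be multiples of an integer $q$, and that the short one equal $q\ell$. Then $q\ge e^{km}$ for large $M$.

The matrices $\tilde H_{r/q}$, $0\le r<e^{km}$, associated with $H_1=H(A_1,B_1)$ are independent. Each satisfies $\mathcal E(\bar x,K)$ with probability at least $e^{-m(J+\eta+o(1))}$. So, with probability tending to 1, at least one of them does. Also with probability tending to 1, the corresponding variables $\zeta_{r/q}$ are all bounded by a constant $R$ independent of $\ell$.

If $e$ realizes the event for the index $r$, then
$$\big|\,|H_1^{r/q}Ue|-|\tilde H_{r/q}e|\,\big|\le RK/\ell .$$
By the choice of $A_1$,
$$\varepsilon|H^{r/q}Ue|^2\ge\varepsilon\frac{|A_1|}{|A|}|H_1^{r/q}Ue|^2 .$$
For large $\ell$, the right-hand side is at least $\varepsilon x'$. Since $Ue$ is a unit vector and $H^{r/q}$ has the same singular values as $H$, we obtain $\varepsilon(\Lambda-x')\ge0$. ∎

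**Proof of Theorem 1.1.** Statement (ii) follows from Proposition 2.2. Indeed, $I$ is finite, positive outside $[x_-,x_+]$, and strictly increasing to infinity on each side of this interval (there is no left side if $c=1$). Moreover, $I(x)\sim|x-x_\pm|/(\sqrt c\,x_\pm)$ near the corresponding edge.

We prove (i). By passing to subsequences, we may assume that $L$ is constant or that $L\to\infty$. The Marcenko-Pastur limit gives $\liminf\lambda_N^+\ge x_+$ and $\limsup\lambda_N^-\le x_-$. This settles $\lambda_N^-$ when $c=1$. If $L$ is constant, then $\kappa=0$ and Fact A concludes.

Otherwise $(\log L)/M\to\kappa$, and we apply Proposition 5.1 as follows.

- For $\lambda_N^+$ we use case 1, and for $\lambda_N^-$ with $c>1$ we use case 2. Here $y=1/c$, $m=N/L$, $\kappa'=c\kappa$, and the eigenvalue equals $c_N\Lambda$.
- For $\lambda_N^-$ with $c<1$ we use case 3. Here $y=c$, $m=M$, $\kappa'=\kappa$, and the eigenvalue equals $\Lambda$.

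By strict monotonicity, $I>\kappa$ beyond $x_\pm(\kappa)$, and $I<\kappa$ strictly between $x_\pm$ and $x_\pm(\kappa)$. This proves (i).

We finally prove (iii). Assume that $(\log N)/M\to0$. The singular values of $\mathbf W_N$ are $\sqrt{L/N}$-Lipschitz functions of the standard Gaussian vector $(\sqrt Nw_{k,n})$. By (i), the medians of $(\lambda_N^\pm)^{1/2}$ tend to $x_\pm^{1/2}$. A deviation of size $\delta$ from the median has probability at most $2e^{-\delta^2N/L}$. This is summable because $N/L\gg\log N$, and the Borel-Cantelli lemma gives the location property.

Conversely, if $(\log N)/M$ does not tend to 0, it tends to some $\kappa\in(0,\infty]$ along a subsequence. Along this subsequence, $\lambda_N^+\to x_+(\kappa)>x_+$ in probability, so the location property fails. ∎

**Remark 5.2.** Let $0<\kappa<\infty$. In the proof of Proposition 5.1(b), use all $q=N^{1+o(1)}$ frequencies, and take $R$ so large that the bound on the $\zeta_{r/q}$ fails with probability at most $N^{-2}$. This shows that $\sum_N\mathbb P(\lambda_N^+\ge x)=\infty$ for each $x<x_+(2\kappa)$. If the matrices $\mathbf W_N$ are independent, then $\limsup\lambda_N^+\ge x_+(2\kappa)$ almost surely. For small $\kappa$, this exceeds $x_+(\kappa)$ by Theorem 1.1(ii).

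## Appendix A. Proof of Proposition 2.2(c)

Put $\beta=1-b^2/y$ and $a=1+\varepsilon\sqrt y>0$. Then $a^2=x_0$ and $|x-x_0|=(b-\varepsilon\sqrt y)^2/|b|\sim\sqrt y\beta^2/4$. We must therefore show that $J\sim\beta^2/(4a^2)$ as $\beta\to0$.

For a function $F$, let $\check F(s)=\int F(\theta)e^{2\mathrm i\pi\theta s}d\theta$. We use the sharp Gagliardo-Nirenberg inequality in $H^{1/2}(\mathbb R)$. Its optimizer exists, is unique up to symmetries, and is the Benjamin-Ono soliton [1, 6]. In our normalization it reads
$$\Big(\int(\beta+|s|)|\check F(s)|^2ds\Big)^3\ge\frac32\beta^2\Big(\int|F|^3\Big)^2,\tag{A.1}$$
with equality for $f_\beta(\theta)=2\beta/(1+4\pi^2\beta^2\theta^2)$. This function satisfies $\check f_\beta(s)=e^{-|s|/\beta}$.

**Upper bound.** Let $f=f_\beta$, $\xi=\mathcal Tf$ and $F=\mathcal T\xi$. The kernel of $\xi$ is $\check f(u-u')$, and $\check F(s)=(1-|s|)_+\check f(s)$. Hence
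$$\int f^2=\beta,\qquad\operatorname{Tr}\xi^2=\beta-\tfrac12\beta^2+O(\beta^3),\qquad\int F^2=\beta-\beta^2+O(\beta^3).$$
We also have $\int f^3=\frac32\beta^2$ and $\|f\|=2\beta$. By Lemma 2.1, both $\operatorname{Tr}\xi^3$ and $\int F^3$ equal $\frac32\beta^2+O(\beta^3)$.

Take $\psi=f$ in cases 1 and 2, and $\psi=\xi$ in case 3. Taylor's formula gives, uniformly for $0\le t\le2/a$,
$$E(t\psi)=\tfrac32\beta^2\big(t^2/2-at^3/3\big)+O(\beta^3).$$
This is negative at $t=2/a$, and its maximum is $\beta^2/(4a^2)+O(\beta^3)$.

**Lower bound.** For a profile $\psi$, let $\xi=\mathcal T\psi$ in cases 1 and 2, and $\xi=\psi$ in case 3. Put
$$F=\mathcal T\xi,\qquad\Delta=\operatorname{Tr}\xi^2-\int F^2,\qquad\alpha=\beta\int F^2+\Delta .$$
In terms of the kernel of $\xi$, we have $\check F(s)=\int\xi(u+s,u)\,du$. The Cauchy-Schwarz inequality gives $|\check F(s)|^2\le(1-|s|)_+\int|\xi(u+s,u)|^2du$. Hence $\Delta\ge\int|s||\check F|^2$, and (A.1) yields
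$$\alpha^3\ge\tfrac32\beta^2\Big(\int F^3\Big)^2.\tag{A.2}$$
We also have $\alpha\ge\beta\operatorname{Tr}\xi^2\ge\beta\|\xi\|^2$.

Fix a small $\eta>0$. We claim that, for small $\beta$ and $t\|\xi\|\le\eta$,
$$E(t\psi)\ge P(t):=\frac{1-C\eta}2\,\alpha t^2-\frac{a+C\eta}3\,t^3\int F^3.\tag{A.3}$$
By homogeneity we may take $t=1$. In case 3, Lemma 2.1 gives
$$\tau\gamma(\xi)\ge\int\gamma(F)+\tfrac12(1-C\eta)\Delta .$$
In cases 1 and 2, use the pointwise inequality $\gamma(\psi)\ge F\psi-\gamma(-F)$, the identity $\int F\psi=\operatorname{Tr}\xi^2$, and Lemma 2.1. They give
$$\tau\gamma(\psi)\ge\Delta+\int\big(F^2-\gamma(-F)\big),\qquad\tfrac1y\tau\gamma(-b\xi)\le\tfrac1y\int\gamma(-bF)+\tfrac12(1+C\eta)\Delta .$$
In each case, (A.3) follows by expanding the integrands, since $0\le F\le\eta$ and $1+b^3/y\to a$.

Now assume that $E(\psi)<0$. Let $t^*$ maximize $P$ on $[0,\infty)$, and put $t_1=\min(t^*,\eta/\|\xi\|)$. As $P>0$ on $(0,t^*]$, (A.3) forces $t_1<1$.

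If $t_1=t^*$, then (A.2) gives
$$E(t_1\psi)\ge\frac{(1-C\eta)^3}{4(a+C\eta)^2}\,\beta^2 .$$
If $t_1<t^*$, then $E(t_1\psi)\ge\frac16(1-C\eta)\alpha t_1^2\ge\frac16(1-C\eta)\beta\eta^2$, which is larger for small $\beta$. Letting $\beta\to0$ and then $\eta\to0$ completes the proof. ∎
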